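\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\ML}{\mathcal{ML}_{\iota}}
\newcommand{\SL}{\mathcal{SL}_{d-2,d}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Red}{\operatorname{Red}}
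\newcommand{\sm}{\setminus}
\newcommand{\ur}{\underline{r}}

\begin{document}
\title{Instability of string links and manifold links in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that representation stability and homological stability fail for spaces of codimension two links in $\R^d$, for every $d\geq 4$. For split unions of copies of any knot, including the unknot, the $\FI$-module of rational cohomology in degree $d-3$ has infinitely many copies of every irreducible representation among its generators in every arity $r\geq 2$. The stabilisation maps of the unordered spaces have infinite dimensional cokernels, and string links are unstable as well. The same method disproves rational homological stability for diffeomorphism and homeomorphism groups of iterated connected sums of $S^1\times S^{d-1}$, or of any closed oriented aspherical manifold. The proofs use triple linking numbers of diagonals in the end compactifications of covering spaces.
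\end{abstract}
\maketitle

\section{Introduction}
Configuration spaces of points in a connected open manifold are stable in two senses. In each degree, the homology of the unordered spaces is eventually independent of the number of points \cite{McD75,Seg79}, and the cohomology of the ordered spaces is an $\FI$-module generated in bounded arity \cite{Chu12,CEF15}. One would like to know how much of this survives when points are replaced by copies of an $m$-manifold. For string links and manifold links of codimension at least three in $\R^d$, Buryak \cite{Bur26} proved that rational cohomology in degree $q$ is generated in arity $\leq q\frac{d-2}{d-m-2}$. This bound has a pole in codimension two. Yet the two classical examples of codimension two, points in a surface and unlinks in a $3$-manifold, are stable. Palmer \cite[\S1, vii]{Pal21} cites exactly these examples when he asks whether the dimension hypothesis of his stability theorem can be weakened.

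We show that they are low-dimensional exceptions. Let $d\geq4$ and $\ur=\{1,\dots,r\}$. We consider two kinds of spaces.
\begin{itemize}
\item Manifold links. Let $\iota\colon M\to\R^d$ be an embedding of a closed $(d-2)$-manifold, and place $r$ translates of it in disjoint balls. We write $\ML(\ur)$ for the component of this link in $\Emb(M\times\ur,\R^d)$, and $\mathcal M_r$ for the space of submanifolds isotopic to its image. Adding a distant copy defines the stabilisation map $\mathcal M_{r-1}\to\mathcal M_r$.
\item String links. We write $\SL(\ur)$ for the component of a standard linear embedding in $\Emb_c(\R^{d-2}\times\ur,\R^d)$.
\end{itemize}
Call a homotopy or homology class \emph{Brunnian} if it is killed by each of the $r$ maps forgetting one component. The space of generators of $H^q(\ML;\Q)$ in arity $r$ is the quotient by the classes pulled back from fewer components, so it is dual to the space of Brunnian classes in $H_q(\ML(\ur);\Q)$. Representation stability requires it to vanish for $r\gg q$.

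The argument has three steps. First we define characteristic numbers $\mu_1,\mu_2,\dots$ of bundles over closed $(d-3)$-manifolds whose fibres are cohomology manifolds resembling $S^1\times S^{d-1}$. They are triple linking numbers. They detect certain families $\alpha_1,\alpha_2,\dots$ of diffeomorphisms of a solid torus, and $\mu_n$ vanishes if the transition functions distort the circle direction by much less than $n$.

Next we insert $\alpha_n$ along a loop in the link complement. The link has a branched cover $\Omega$ with deck group $(\Z/p)^{*r}$. Each hyperbolic element $w$ of this group gives a fibre of the above kind, by adding ends to $\Omega/\langle w\rangle$.

Finally we must pass from homotopy to homology, and here motions of the link move $w$ through an orbit which can be infinite. We show that over a compact base all but finitely many conjugacy classes have uniformly bounded distortion. In a stabilised family the same holds for every $w$ that involves all the components. This gives the following results.

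\begin{theorem}[Theorem \ref{thm:ml}]\label{A}
Let $d\geq4$ and $r\geq2$. Let $\iota$ be any smooth embedding into $\R^d$ of a closed $(d-2)$-manifold $M$ with the rational homology of a sphere. Then every irreducible representation of $\Sigma_r$ occurs with infinite multiplicity among the generators of the $\FI$-module $H^{d-3}(\ML;\Q)$ in arity $r$. Moreover, the cokernel of
\[
H_{d-3}(\mathcal M_{r-1};\Q)\to H_{d-3}(\mathcal M_r;\Q)
\]
is infinite dimensional.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:sl}]
For $d\geq4$ and $r\geq2$, the space of Brunnian classes in $H_{d-3}(\SL(\ur);\Q)$ is infinite dimensional.
\end{theorem}

The method also applies to moduli spaces of manifolds. We write $\Diff(W,D^d)$ and $\Homeo(W,D^d)$ for the groups fixing a disc pointwise.

\begin{theorem}[Theorem \ref{thm:sums}]\label{C}
Let $d\geq4$. Let $N$ be $S^1\times S^{d-1}$, or a closed oriented smooth $d$-manifold which is aspherical or is a non-simply connected spherical space form. For every $r\geq2$ the cokernel of
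\[
H_{d-3}(B\Diff(N^{\#(r-1)},D^d);\Q)\to H_{d-3}(B\Diff(N^{\#r},D^d);\Q)
\]
is infinite dimensional. The same holds with $\Homeo$ in place of $\Diff$.
\end{theorem}

For $d=4$ these are statements about abelianisations: neither the motion groups of unlinked $2$-spheres in $\R^4$ nor the mapping class groups of $\#^r(S^1\times S^3)$ are homologically stable. We do not determine whether $d-3$ is the first rationally unstable degree, and we do not treat links of manifolds $M$ with more rational homology than a sphere.

\subsection{Existing literature}
Besides \cite{Bur26}, stability theorems for disconnected submanifolds are due to Palmer \cite{Pal21} for $d\geq2m+3$ and to Gu\`es \cite{Gue25} for $d\geq2m+2$. In dimension three, Kupers \cite{Kup20} proved homological stability for unlinks and Wilson \cite{Wil12} proved representation stability for their pure motion groups. Theorem \ref{C} contrasts with the stability theorems of Harer \cite{Har85} for $S^1\times S^1$, of Hatcher and Wahl \cite{HW10} for mapping class groups of $3$-manifolds, and of Galatius and Randal-Williams \cite{GRW18} for $S^k\times S^k$ with $k\geq3$. Konno and Lin \cite{KL22} found unstable torsion classes for smooth $4$-manifolds by gauge theory. We know of no earlier counterexample for connected sums in dimension at least five, or for homeomorphism groups.

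Budney and Gabai \cite{BG19,BG23} proved that $\pi_{d-4}$ of the diffeomorphism and homeomorphism groups of $S^1\times D^{d-1}$ is infinitely generated; see also Watanabe \cite{Wat20}. So finite type was known to fail for one component. Our concern is the dependence on $r$, in the homology of the whole moduli space.

Several ingredients are borrowed. The families $\alpha_n$ are a form of Watanabe's theta-graph surgeries. The numbers $\mu_n$ are a variant, needing neither a framing nor a smooth structure, of the equivariant triple intersection of March\'e, Lescop \cite{Les10} and Watanabe. We evaluate them by the cut-and-paste method of Kuperberg and Thurston \cite{KT99}. Compactified covers with cyclic fundamental group are used for hyperbolic manifolds in \cite{BG23}. Kim, Nahm and Tatsuoka \cite{KNT26} insert diffeomorphisms of solid tori into unlink complements and use branched covers to detect Brunnian links of $3$-balls in $S^4$; see also Niu \cite{Niu26}. The new ingredients are the vanishing result, Proposition \ref{prop:bounded}, and its use in Proposition \ref{prop:key}.

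\subsection{Structure of the paper}
Section 2 recalls cohomology manifolds and introduces our fibres. Section 3 defines and computes the numbers $\mu_n$. Section 4 proves a general criterion for instability. Sections 5, 6 and 7 apply it to manifold links, string links and connected sums.

\section{Recollection on cohomology manifolds}
Throughout, $d\geq4$ and coefficients are rational unless stated otherwise. On spaces which are not locally contractible we use sheaf cohomology.

\subsection{Setting}
A \emph{cohomology $k$-manifold} is a finite dimensional, locally compact, cohomologically locally connected metrisable space whose dualising complex is locally isomorphic to $\Q[k]$. An orientation is a global such isomorphism. The class is closed under open subsets, coverings and products. We use the following facts from \cite[Chapters II, IV, V]{Bre97}.
\begin{itemize}
\item \emph{Duality.} If $P$ is an oriented cohomology $k$-manifold and $A\subset P$ is compact, then cup product and integration identify $H^q(P,P\sm A)$ with the dual of $H^{k-q}(A)$.
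\item \emph{Vietoris--Begle.} A proper surjection with acyclic fibres induces isomorphisms on $H^*$ and $H_c^*$.
\item \emph{Leray.} For $\pi\colon O\to B$ with $O$ locally compact and $B$ compact, there is a spectral sequence $H^p(B;R^q\pi_!\Q)\Rightarrow H^{p+q}_c(O)$, natural for open inclusions over $B$. The stalks of $R^q\pi_!\Q$ are the groups $H_c^q$ of the fibres.
\end{itemize}

The next lemma is a case of results of Raymond \cite{Ray60}. We include a proof.

\begin{lemma}\label{lem:ends}
Let $\Omega$ be a connected oriented smooth $d$-manifold without boundary, with $H_q(\Omega)=0$ for $1\leq q\leq d-2$. Its end compactification $\Omega^+$ is an oriented cohomology $d$-manifold. A smooth $(d-1)$-sphere in $\Omega$ cuts $\Omega^+$ into two acyclic closed sets.
\end{lemma}
\begin{proof}
The space $Z$ of ends is compact and totally disconnected. Hence $H^q(\Omega^+)=H^q_c(\Omega)=H_{d-q}(\Omega)$ for $q\geq2$. The group $H^1(\Omega^+)$ is the cokernel of $H^0(Z)\to H^1_c(\Omega)$. It injects into $H^1(\Omega)=0$, because $H^0(Z)$ is the colimit of $H^0(\Omega\sm K)$ over compact $K$. So $\Omega^+$ has the cohomology of $S^d$, and the last assertion follows from Mayer--Vietoris.

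Integration gives a morphism from $\Q[d]$ to the dualising complex of $\Omega^+$. It is an isomorphism over $\Omega$ and on global cohomology. Its cone is supported on $Z$, where taking global sections is exact and faithful, so the cone is zero. Finally, an end has arbitrarily small compact neighbourhoods bounded by closed smooth hypersurfaces. By Mayer--Vietoris their reduced cohomology is finite dimensional, so it dies in a smaller neighbourhood. This is cohomological local connectedness.
\end{proof}

\subsection{Necklaces}
Let $V_0=\R/\Z\times S^{d-1}$ and $\widetilde V_0=\R\times S^{d-1}$.

\begin{definition}
A \emph{necklace} is a compact oriented cohomology $d$-manifold $V$, with an infinite cyclic cover $\widetilde V$ and a generator $t$ of its deck group, which admits a \emph{collapse}. This is a surjection $\kappa\colon V\to V_0$ of degree one with acyclic fibres, covered by an equivariant map $\widetilde V\to\widetilde V_0$.
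\end{definition}

The collapse is not part of the structure. Set
\[
P=(\widetilde V\times\widetilde V)/\Z,\qquad \Delta_k=\{[x,t^kx]\}\subset P\quad(k\in\Z),
\]
where $\Z$ acts diagonally. We orient $P$ as a cover of $V\times V$, and the disjoint diagonals $\Delta_k$ as copies of $V$. These objects are functorial for homeomorphisms preserving the structure. For $V_0$ we denote them by $P_0$ and $\Delta_k^0$.

A collapse gives a \emph{height} $h\colon\widetilde V\to\R$ with $h(tx)=h(x)+1$. It also gives the function $\rho[x,y]=h(y)-h(x)$ on $P$, which equals $k$ on $\Delta_k$, and a proper map $\kappa\colon P\to P_0$ with acyclic fibres.

\begin{lemma}\label{lem:fibre}
Let $V$ be a necklace with a collapse $\kappa$.
\begin{enumerate}
\item The group $H^q(P,P\sm\Delta_k)$ vanishes for $q<d$. For $q=d$ it is spanned by the class $u_k$ dual to integration over $\Delta_k$.
\item The restriction $H^*(P,P\sm\Delta_k)\to H^*(P,P\sm\kappa^{-1}\Delta^0_k)$ is an isomorphism. It sends $u_k$ to the pullback of the corresponding class for $V_0$.
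\item Let $I\subset\R$ be an open interval, possibly unbounded. Then $H^q_c(\rho^{-1}I)=0$ for $3\leq q\leq d-1$, and this remains true after removing finitely many diagonals. If $k,k+1\in I$, then $u_{k+1}-u_k$ maps to zero in $H^d_c(\rho^{-1}I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is duality. Both $\Delta_k$ and $\kappa^{-1}\Delta_k^0$ map onto $\Delta^0_k$ with acyclic fibres, so the inclusion of one in the other is a cohomology isomorphism. Since $\kappa$ has degree one, (2) follows by duality. By (2) and Vietoris--Begle it suffices to prove (3) for $V_0$. There $\rho^{-1}I\cong S^1\times S^{d-1}\times S^{d-1}\times I$, we have $H^{q-1}(\Delta^0_k)=0$ in the stated range, and $\Delta^0_k$ is isotopic to $\Delta^0_{k+1}$ within $\rho^{-1}I$.
\end{proof}

\section{Triple linking numbers}
\subsection{Definition}
Let $E\to B$ be a bundle of necklaces over a compact smooth manifold, and let $\pi\colon Y\to B$ be the associated bundle with fibre $P$. Fix $n\geq1$ and put
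\[
(k_1,k_2,k_3)=(0,10n,30n),\qquad J_i=\{k_i,k_i+1\}.
\]
Let $A_i\subset Y$ be the subbundle with fibre $\Delta_{k_i}\cup\Delta_{k_i+1}$, and let $Y_i=Y\sm\bigcup_{j\neq i}A_j$. By Lemma \ref{lem:fibre}(1) and the spectral sequence of the bundle pair, a unique class $v_i\in H^d(Y,Y\sm A_i)$ restricts to $u_{k_i+1}-u_{k_i}$ on each fibre.

\begin{definition}
An $i$-th \emph{propagator} is a class $\omega_i\in H^{d-1}(Y\sm A_i,Y\sm K_i)$ with coboundary $v_i$. Here the support $K_i$ is a compact set with $A_i\subset K_i\subset Y_i$, which we allow to be enlarged.
\end{definition}

Consider the exact sequence of the triple $(Y,Y\sm A_i,Y\sm K_i)$. It shows that a propagator supported in an open set $O$, with $A_i\subset O\subset Y_i$, exists if and only if $v_i$ vanishes in $H^d_c(O)$. It also shows that two propagators differ by a class from $H^{d-1}_c(Y_i)$.

The compact set $K_1\cap K_2\cap K_3$ misses all the $A_i$. By excision, $\omega_1\omega_2\omega_3$ therefore defines a class in $H_c^{3d-3}(Y)$. Integration along the fibre gives $\pi_!(\omega_1\omega_2\omega_3)\in H^{d-3}(B)$.

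\begin{proposition}
Let $B$ be closed and oriented of dimension $d-3$. Then propagators exist, and
\[
\mu_n(E)=\langle\pi_!(\omega_1\omega_2\omega_3),[B]\rangle\in\Q
\]
is independent of their choice. It vanishes if $E$ extends over an oriented nullbordism of $B$.
\end{proposition}
\begin{proof}
The fibre $P_i$ of $Y_i$ has $H^q_c(P_i)=0$ for $3\leq q\leq d-1$. Over any base homotopy equivalent to a complex of dimension $\leq d-3$, the Leray spectral sequence therefore shows that $H_c^d(Y_i)$ is detected on fibres. There $v_i$ vanishes by Lemma \ref{lem:fibre}(3), so propagators exist.

The same spectral sequence shows that $H_c^{d-1}(Y_i)$ is a quotient of $H^{d-3}(B;H^2_c(P_i))$. Hence every $\xi\in H_c^{d-1}(Y_1)$ can be supported over a union of discs, one in each component of $B$. Over a closed disc propagators are unique, since $H_c^{d-1}(P_i)=0$. By Lemma \ref{lem:fibre}(3) they can be chosen there with disjoint supports. So $\omega_2\omega_3\in H^*(Y_1)$ vanishes over these discs, and $\xi\omega_2\omega_3=0$. Thus $\mu_n$ is independent of $\omega_1$, and likewise of $\omega_2$ and $\omega_3$.

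A nullbordism without closed components has a spine of dimension $\leq d-3$. So propagators exist over it, and $\pi_!(\omega_1\omega_2\omega_3)$ extends over it.
\end{proof}

In particular, by clutching, $\mu_n$ is a homomorphism on $\pi_{d-4}$ of the automorphism group of a necklace.

\begin{lemma}\label{lem:natural}
\begin{enumerate}
\item Replacing $t$ by $t^{-1}$, and keeping the orientation, does not change $\mu_n$.
\item If a collapse intertwines the transition functions of $E$ with those of a $V_0$-bundle $E_0$, then $\mu_n(E)=\mu_n(E_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The involution $s[x,y]=[y,x]$ maps $\Delta_{-k}$ to $\Delta_k$ preserving orientations, and has degree $(-1)^d$ on $P$. So the classes $(-1)^ds^*\omega_i$ are propagators for $t^{-1}$, and the total sign is $(-1)^{3d+d}=1$.

(2) Pull back propagators for $E_0$. They are defined away from the preimages of the diagonals. By Lemma \ref{lem:fibre}(2), applied fibrewise, and the five lemma, they extend uniquely to propagators for $E$. The triple product is the pullback of the one for $E_0$, and $\kappa$ has degree one.
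\end{proof}

\subsection{Bounded bundles}
A bundle of necklaces is \emph{$C$-bounded} if it has local trivialisations, each with a collapse of the fibre, such that the resulting functions $\rho_a$ on $Y$ satisfy $|\rho_a-\rho_b|\leq C$ over all overlaps.

\begin{proposition}\label{prop:bounded}
There is $n_0=n_0(C,d)$ such that $\mu_n$ vanishes on all $C$-bounded bundles for $n\geq n_0$.
\end{proposition}
\begin{proof}
Patch the $\rho_a$ by a partition of unity on $B$. This gives $\rho\colon Y\to\R$, equal to $k$ on the $k$-th diagonal and within $C$ of each $\rho_a$. Fix $i$ and let
\[
O_j=\rho^{-1}(k_i-1-2Cj,\;k_i+2+2Cj).
\]
On each fibre the inclusion $O_j\subset O_{j+1}$ factors through a set $\rho_a^{-1}I$ with $J_i\subset I$. Lemma \ref{lem:fibre}(3) now has two consequences. The image of $v_i$ in $H^d_c(O_1)$ vanishes on fibres, so it has Leray filtration $\geq1$. Also, $O_j\subset O_{j+1}$ induces the zero map on the sheaves $R^q\pi_!\Q$ for $3\leq q\leq d-1$.

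If the image of $v_i$ in $H^d_c(O_j)$ has filtration $\geq j$, where $1\leq j\leq d-3$, then the case $q=d-j$ shows that its image in $H_c^d(O_{j+1})$ has filtration $\geq j+1$. As $\dim B=d-3$, it vanishes in $H^d_c(O_{d-2})$. So there is a propagator supported in $O_{d-2}$. For $n$ large in terms of $C$ and $d$, the three supports are disjoint.
\end{proof}

\subsection{Theta families}
Cut $D^d$ into three slabs, containing respectively a standard proper $(d-2)$-disc and two standard proper arcs. Let $\nu_1,\nu_2,\nu_3$ be their tubular neighbourhoods. The exterior is
\[
Q=(S^1\times D^{d-1})\,\natural\,(S^{d-2}\times D^2)\,\natural\,(S^{d-2}\times D^2).
\]
Let $z_1,z_2,z_3$ be the core spheres. Let $\xi_1,\xi_2,\xi_3$ be dual closed forms with disjoint supports, one in each slab, and put $\xi_0=1$. Fix a disc $D_*\subset S^{d-3}$ around the base point.

\begin{lemma}\label{lem:vertex}
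There is a smooth $Q$-bundle $\widehat Q\to S^{d-3}$, trivialised near the fibrewise boundary and over $D_*$, with closed forms $\hat\xi_a$ which equal $\xi_a$ near these sets and satisfy $\int_{\widehat Q}\hat\xi_1\hat\xi_2\hat\xi_3=\pm1$.
\end{lemma}
\begin{proof}
We move the tube $\nu_3$ inside $U=Q\cup\nu_3\simeq S^1\vee S^{d-2}$, fixing it near its ends. A based $S^{d-3}$-family of tubes has a class in $\pi_{d-2}U=\Z[t^{\pm1}]z_2$. Every class occurs. Indeed, a generic $(d-3)$-parameter family of arcs consists of embeddings, and its normal bundle is a stably trivial bundle of rank $d-1$ over $S^{d-2}$, hence trivial.

Take a family of class $tz_2$. Regard it as a family in $U\cup\nu_1$ and push it off the first slab, which gives a family in $U$ of class $z_2$. The difference of the two has class $(t-1)z_2$ and is trivial in $U\cup\nu_1$. Let $\widehat Q\subset S^{d-3}\times U$ be its exterior.

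The obstruction to finding $\hat\xi_a$ lies in the cohomology of $\widehat Q$ relative to the trivialised part, in degree $|\xi_a|+1$. This group is $H^{|\xi_a|+4-d}(Q,\partial Q)$, which is zero for $a=1$. For $a=2,3$ it is $H_{d-2}(Q)\cong H_{d-2}(Q\cup\nu_1)$. The obstruction then vanishes because $\xi_a$ extends over $\nu_1$ and the bundle becomes trivial once $\nu_1$ is filled in.

Extend $\hat\xi_1,\hat\xi_2$ by zero over the moving tube. Since $H^q(U,\partial U)=0$ for $q\leq1$, we have $\hat\xi_a=\xi_a-\mathrm dg_a$ on $S^{d-3}\times U$ for $a=1,2$, with $g_a$ vanishing near the boundary and over $D_*$. As $\xi_1\xi_2=0$,
\[
\hat\xi_1\hat\xi_2=\mathrm d(\hat\xi_1g_2-g_1\xi_2).
\]
Extend $\hat\xi_3$ over the moving tube. Its differential is then a Thom form of the tube, up to sign. By Stokes' theorem the required integral is $\pm\int g_1\xi_2$, taken over the family of core arcs. On that family $g_1$ is pulled back from the primitive of $\xi_1$ on the universal cover of $U$, which equals $k$ on the $k$-th lift of the support of $\xi_2$. So the integral is $\pm k$ on $t^kz_2$, and $\pm1$ on $(t-1)z_2$.
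\end{proof}

Let $\T=S^1\times D^{d-1}\subset V_0$ be the standard solid torus. In a ball in its interior take two unknotted unlinked $(d-2)$-spheres. Take also an embedded punctured torus $F$, disjoint from them, whose two standard generators are their meridians. The circle $\partial F$ and the two spheres form Borromean rings. Join the three components to a point by arcs which otherwise miss $F$, the spheres and each other. A regular neighbourhood of the components and arcs is a copy of $Q$ with $z_1=\partial F$.

This copy lifts to $\widetilde V_0$, and we use the names $Q,z_a,F$ also for one lift. Given $n'\geq1$, wind the arcs around $S^1$ so that $t^{e_1}z_1,t^{e_2}z_2,t^{e_3}z_3$ lie in one lift of the ball, where
\[
(e_1,e_2,e_3)=(0,10n',30n'+1).
\]
Extending the clutching function of $\widehat Q$ by the identity defines $\alpha_{n'}\in\pi_{d-4}\Diff_\partial(\T)$.

\begin{proposition}\label{prop:value}
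On the $V_0$-bundle defined by $\alpha_{n'}$, the number $\mu_n$ is zero if $n\neq n'$, and is a sign $\varepsilon_n$ if $n=n'$.
\end{proposition}
\begin{proof}
Let $Q^+$ be $Q$ with an external collar, and let $X=\widetilde V_0\sm\bigcup_k\operatorname{int}t^kQ^+$. The sets
\[
\Pi_k=Q^+\times t^kQ^+,\qquad R=Q\times X,\qquad R'=X\times Q
\]
embed in $P_0$, and the clutching function is the identity outside their union. The sets $R,R'$ miss each other and all diagonals, and $\Pi_k$ meets only the $k$-th diagonal. We first normalise the propagators on the fibre $P_0$, representing them by closed forms $\omega_i$.

\emph{Step 1: we may assume that $\omega_i$ vanishes near $\Pi_k$ for $k\notin J_i$.} The group $H_{d-1}(\Pi_k)$ is spanned by $z_1\times t^kz_a$ and $z_a\times t^kz_1$ for $a=2,3$. These cycles bound $F\times t^kz_a$ and $z_a\times t^kF$, which miss all diagonals. So $\omega_i$ is exact near $\Pi_k$. If $\omega_i$ is required to vanish near $\Delta^0_k$, the primitive can be chosen to vanish there too, since $\Pi_k$ retracts onto its diagonal. Cut off the primitive and subtract its differential. Only finitely many $k$ need treatment.

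\emph{Step 2: product form.} Let $\partial_iX$ be the union of the components $\partial(t^kQ^+)$ with $k\notin J_i$. Apply the K\"unneth theorem to a slight thickening of $Q\times(X,\partial_iX)$, with compact supports. After subtracting another exact form, we have near $R$
\[
\omega_i=\sum_{a=0}^3\xi_a\times\lambda_{ia},
\]
where $\lambda_{ia}$ is closed, compactly supported and zero near $\partial_iX$. The primitive vanishes near $Q\times\partial_iX$, so it can be cut off without affecting Step 1. We do the same near $R'$.

For $a\geq1$ and a cycle $z\subset X$ of degree $|\lambda_{ia}|$, choose a chain $c$ in $\widetilde V_0$ bounded by $z$. The integral of $\omega_i$ over $z_a\times z$ is, up to sign, the intersection number of $z_a\times c$ with $\Delta^0_{k_i+1}-\Delta^0_{k_i}$. Hence in $H^*(X)$
\begin{equation}\label{eq:lk}
[\lambda_{ia}]=\pm\operatorname{lk}(t^{k_i+1}z_a-t^{k_i}z_a,\,-).
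\end{equation}

\emph{Step 3: extension to $Y$.} Over $D_*$, and outside the subbundles with fibres $R,R',\Pi_k$, use the pullback of $\omega_i$. On the subbundles with fibres $R,R'$ replace $\xi_a$ by $\hat\xi_a$, with $\hat\xi_0=1$. On those with fibre $\Pi_k$, $k\notin J_i$, use zero. For $k\in J_i$ the obstruction to extending as a closed form away from the diagonal is a relative class of degree $d$. It lies in a group isomorphic to $H^3(\Pi_k\sm\Delta_k^0,\partial\Pi_k\sm\Delta_k^0)$, which sits in an exact sequence between $H^3(\Pi_k,\partial\Pi_k)$ and $H^{4-d}(Q,\partial Q)$. Both vanish, since $H^*(Q,\partial Q)$ starts in degree $2$. The resulting forms $\hat\omega_i$ are propagators, as the coboundary condition can be checked on one fibre.

\emph{Step 4: integration.} On each $\Pi_k$-subbundle at least two of the $\hat\omega_i$ vanish. Where all three are pulled back from $P_0$, their product vanishes because $3d-3>2d$. The contribution of $R$ is
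\[
\sum_{a,b,c}\pm\int_{\widehat Q}\hat\xi_a\hat\xi_b\hat\xi_c\,\int_X\lambda_{1a}\lambda_{2b}\lambda_{3c}.
\]
Since $\dim\widehat Q=2d-3$, a term can be non-zero only if one of $a,b,c$ is $1$ and the others lie in $\{2,3\}$. Suppose the index $1$ is in position $i$. The other two forms $\lambda$ have degree one, and their product vanishes near $\partial X$. By \eqref{eq:lk}, the integral over $X$ is, up to sign, the integral of this product over $(t^{k_i+1}F-t^{k_i}F)\cap X$. Both $1$-forms vanish near the boundaries of these two punctured tori. So each torus contributes the determinant of their periods on its two meridians, and \eqref{eq:lk} gives these periods.

By Lemma \ref{lem:vertex}, $R$ therefore contributes $\pm1$ for each permutation $(a,b,c)$ of $(1,2,3)$ and each $s\in\Z$ with
\[
(s+e_a,s+e_b,s+e_c)\in J_1\times J_2\times J_3.
\]
This forces $(a,b,c)=(1,2,3)$, then $n=n'$, and then $s=0$. For $R'$ the same condition holds with $-e$ in place of $e$. It has no solution: the first gap of the triple would be $20n'+1$ and the second $10n'$, whereas in $J_1\times J_2\times J_3$ the second gap is the larger one.
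\end{proof}

\begin{corollary}\label{cor:value}
Let $\T$ be embedded in a necklace $V$. Suppose a collapse is a homeomorphism over a neighbourhood of the image of $\T$, and restricts to a smooth orientation-preserving embedding $\T\to V_0$ which is an isomorphism on $\pi_1$. Then $\mu_n$ takes the value $\varepsilon_n\delta_{nn'}$ on the $V$-bundle defined by $\alpha_{n'}$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:natural} we may assume that $V=V_0$ and that the core of $\T$ represents $t$. Homotopic circles in $V_0$ are isotopic, and a change of framing $S^1\to SO(d-1)\subset SO(d)$ extends to a diffeomorphism of $V_0$. So we may take $\T$ to be standard.
\end{proof}

\section{Cyclic covers}
\subsection{Setting}\label{setting}
Let $\Omega$ be as in Lemma \ref{lem:ends}, and let $\Gamma$ be a finitely generated group of orientation-preserving diffeomorphisms acting properly on it. Suppose given a locally finite family of disjoint smoothly embedded spheres $S^{d-1}\subset\Omega$, called \emph{necks}, which $\Gamma$ permutes freely with finitely many orbits. The necks are the edges of a dual tree.

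We call $w\in\Gamma$ \emph{admissible} if it acts hyperbolically on the tree and is not a proper power. Its centraliser acts freely by translations on its axis, so it equals $\langle w\rangle$. Put
\[
\widetilde V_w=\Omega^+\sm\operatorname{Fix}(w),\qquad V_w=\widetilde V_w/\langle w\rangle.
\]

\begin{lemma}\label{lem:collapse}
The space $V_w$ is a necklace with generator $w$. For each neck $S$ on the axis there is a collapse whose height satisfies $h^{-1}(k)=w^kS$ for $k\in\Z$. Given a smooth solid torus in $\Omega/\langle w\rangle$ meeting $S$ in one meridian disc, this collapse can be chosen to be a diffeomorphism over a neighbourhood of its image.
\end{lemma}
\begin{proof}
The necks $w^kS$ cut $\Omega^+$ into the translates of a compact region and two further sets, each a nested intersection of compact connected sets. These two sets miss $\Omega$, so they are single ends. They are the fixed points of $w$. Thus $V_w$ is a compact oriented cohomology manifold, and $\widetilde V_w$ is the cover dual to $S$.

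Take a solid torus as in the statement. A regular neighbourhood of its union with $S$ is diffeomorphic to $V_0$ minus a ball. The closure of the complement lifts to one side of a sphere in $\Omega^+$, so it is acyclic by Lemma \ref{lem:ends}. Collapse it to a point.
\end{proof}

Conjugate elements give canonically identified necklaces, because centralisers are as small as possible. For each conjugacy class we fix a collapse as in the lemma, with functions $h_w$ and $\rho_w$.

\subsection{Distortion}
Let $w,w'$ be admissible and let $f$ be an orientation-preserving homeomorphism of $\Omega$ with $fwf^{-1}=w'$. It extends to $\Omega^+$ and induces $V_w\to V_{w'}$, continuously in families. We say that $f$ has \emph{width $\leq C$ at $w$} if $h_{w'}(f(S))$ lies in an interval of length $C$ for some neck $S$ on the axis of $w$.

\begin{lemma}\label{lem:width}
In this case $|\rho_{w'}\circ(f\times f)-\rho_w|\leq C+5$.
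\end{lemma}
\begin{proof}
Let $\Phi$ be the compact region between $S$ and $wS$. On $f(\partial\Phi)$ the height $h_{w'}$ lies in an interval of length $C+1$. For $k\in\Z$ the closed sets $\{h_{w'}\geq k\}$ and $\{h_{w'}\leq k\}$ are connected and non-compact, so they miss $f(\Phi)$ whenever they miss $f(\partial\Phi)$. Hence $h_{w'}f(\Phi)$ lies in an interval of length $C+3$. Also $h_w(\Phi)$ lies in an interval of length $2$. So the $w$-invariant function $h_{w'}f-h_w$ varies by at most $C+5$.
\end{proof}

A \emph{taut torus} is a smooth orientation-preserving embedding $\tau\colon\T\to\Omega/\Gamma$ into the image of the free locus, with two properties. Its holonomy $w(\tau)$, defined up to conjugacy, is admissible. A lift $\R\times D^{d-1}\subset\Omega$ meets each neck on the corresponding axis in one meridian disc, and misses all other necks.

\begin{lemma}\label{lem:estimates}
\begin{enumerate}
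\item Consider a compact family of homeomorphisms $f$ which normalise $\Gamma$ and induce the same automorphism of it. Outside finitely many conjugacy classes of admissible $w$, they all have width $\leq2$ at $w$.
\item If $f$ maps a neck on the axis of $w$ to a neck, it has width $\leq1$ at $w$.
\item Let $\tau$ be taut and let $\ell$ be the translation length of $w(\tau)$. Suppose $f$ commutes with $w$ and is supported in those lifts of $\tau$ which are not $w$-invariant, preserving each. Then $f$ has width $\leq2\ell+6$ at $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) After conjugating $w$, its axis contains a neck $S$ from a fixed finite set. The sets $f(S)$ then lie in a fixed compact set, which meets finitely many necks. If the interval $h_{w'}f(S)$ is longer than $2$, it contains two consecutive integers. So $w'$ carries one of these finitely many necks to another. As $\Gamma$ acts freely on necks, this leaves finitely many $w'$, hence finitely many $w$.

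(2) A neck lies between two consecutive integer levels of $h_{w'}$.

(3) Take a lift of $\tau$ with holonomy $v$, and suppose its image under $h_w$ is longer than $\ell+3$. Then the axis of $v$ contains edges $S$ and $w^{\ell+2}S$ of the axis of $w$. The overlap of the axes thus exceeds the sum of the translation lengths. So the commutator of $w$ with $v$ or $v^{-1}$ fixes an edge, and is trivial. Both elements being admissible, $v=w^{\pm1}$, and the lift is $w$-invariant. Hence $f$ changes heights by at most $\ell+3$. Apply this to the neck $h_w^{-1}(0)$.
\end{proof}

\subsection{A criterion for instability}
Let $\G$ be a topological group acting on $\Omega/\Gamma$. Assume that its elements lift to orientation-preserving homeomorphisms of $\Omega$ normalising $\Gamma$, uniquely up to $\Gamma$ and locally continuously on $\G$. Let $\Or\subset\Gamma$ be a set of admissible elements invariant under conjugation by all lifts.

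A subgroup $\G'\subset\G$ is \emph{reducible} if its lifts preserve a $\Gamma$-orbit of necks which has a member on the axis of every element of $\Or$. Let $\Red\subset H_{d-3}(B\G)$ be the span of the images of $H_{d-3}(B\G')$ for all such $\G'$. If $\G$ contains the diffeomorphisms supported in a taut torus $\tau$, we write $[\tau,\alpha_n]\in H_{d-3}(B\G)$ for the spherical class defined by $\alpha_n$.

\begin{proposition}\label{prop:key}
Let $\tau_1,\dots,\tau_s$ be such taut tori, with $w(\tau_1)\in\Or$ and $w(\tau_j)^{\pm1}\notin\Or$ for $j>1$. There is $n_0$ such that any finite relation
\[
\sum_{j,n}c_{j,n}[\tau_j,\alpha_n]\in\Red
\]
has $c_{1,n}=0$ for all $n\geq n_0$.
\end{proposition}
\begin{proof}
Let $C=2\ell+11$, where $\ell$ is the largest translation length of the $w(\tau_j)$. Take $n_0=n_0(C,d)$ from Proposition \ref{prop:bounded}, and fix $n\geq n_0$.

Rational homology is rational framed bordism. After multiplying the relation by a positive integer, we therefore get a principal $\G$-bundle over a compact oriented $(d-2)$-manifold $Z$ with two kinds of boundary components. There are spheres clutched by $\alpha_{n'}$ in $\tau_j$, with signed multiplicities $c_{j,n'}$, and components whose structure group is reducible. Choose a finite atlas which restricts over $\partial Z$ to atlases for these reductions. Shrinking it, we may assume that the transition functions extend to the closures of the overlaps. These closures are covered by finitely many compact sets, on each of which the transition function lifts to a family as in Lemma \ref{lem:estimates}(1).

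The group $\G$ acts on the set of conjugacy classes in $\Or$, and on the disjoint union of the $V_w$ over this set. The associated bundles are a covering $\widetilde Z\to Z$, in general infinite, and a bundle of necklaces over $\widetilde Z$. The latter has a chart for each chart of $Z$ and each class $[w]$, with the collapse fixed above. By Lemma \ref{lem:estimates}(1), all its transition functions have width $\leq2$ outside a compact subset $K\subset\widetilde Z$.

Now consider $\partial\widetilde Z$. Over the reducible components all widths are $\leq1$, by Lemma \ref{lem:estimates}(2). A diffeomorphism supported in $\tau_j$ has a lift which commutes with $\Gamma$ and is supported in the lifts of $\tau_j$. So a boundary sphere is covered by one sphere for each $[w]$. Call such a sphere \emph{special} if some lift of $\tau_j$ is $w$-invariant. This happens exactly when $j=1$ and $w$ is conjugate to $w(\tau_1)^{\pm1}$, so there are finitely many special spheres. Over the others all widths are $\leq2\ell+6$, by Lemma \ref{lem:estimates}(3).

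Take a regular sublevel set of a proper smooth function $\widetilde Z\to[0,\infty)$ containing $K$ and the special spheres in its relative interior, and round its corners. Its boundary consists of the special spheres and a closed manifold over which the bundle is $C$-bounded, by Lemma \ref{lem:width}. By bordism invariance and Proposition \ref{prop:bounded}, the values of $\mu_n$ on the special spheres add up to zero.

Over a special sphere, factor the clutching function into the part supported in the non-invariant lifts and one factor for each of the one or two invariant lifts. The first part gives a $C$-bounded bundle and contributes zero. An invariant lift descends to a solid torus meeting a neck in one meridian disc. By Lemma \ref{lem:collapse} and Corollary \ref{cor:value} it contributes $\varepsilon_n\delta_{nn'}$, whether its core represents $w$ or $w^{-1}$. The sum is therefore a positive multiple of $\varepsilon_nc_{1,n}$.
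\end{proof}

\section{Links of manifolds}
\subsection{Brunnian classes}
Let $D$ be a closed $d$-disc and $\D=\Diff_\partial(D)$. Let $L\subset D$ be a compact neat submanifold of codimension two, with pointwise stabiliser $\D_L\subset\D$. By \cite{Cer61,Pal60} there is a fibre sequence $\D_L\to\D\to\Emb_\partial(L,D)$. For a small disc $D_0\subset D\sm L$, the composite $\Diff_\partial(D_0)\to\D_L\to\D$ is a weak equivalence. Hence
\[
\pi_{d-3}\Emb_\partial(L,D)=\ker(\pi_{d-4}\D_L\to\pi_{d-4}\D).
\]
For an embedding $\tau\colon\T\to\operatorname{int}D\sm L$, let $\beta_n\in\pi_{d-4}\Diff_\partial(D_0)$ be the class with the same image in $\pi_{d-4}\D$ as $\tau_*\alpha_n$. Define
\[
x_n(\tau)=\tau_*\alpha_n\cdot\beta_n^{-1}\in\pi_{d-3}\Emb_\partial(L,D).
\]
This class is independent of $D_0$ and depends only on the isotopy class of $\tau$ in $D\sm L$. It is natural for forgetting components.

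\begin{lemma}\label{lem:brunnian}
If $\tau$ becomes nullhomotopic when any one component of $L$ is deleted, then $x_n(\tau)$ is Brunnian.
\end{lemma}
\begin{proof}
Since $d\geq4$, a nullhomotopic solid torus can be isotoped into $D_0$. Then $\tau_*\alpha_n=\beta_n$.
\end{proof}

\subsection{The branched cover}
Let $M$ and $\iota$ be as in Theorem \ref{A}, and let $r\geq2$. Identify $\R^d$ with the interior of a disc $D\subset S^d$. Let $L$ be the union of the copies of $\iota(M)$ in disjoint balls $B_1,\dots,B_r$, and take $D_0$ outside these balls. Let $\D_{(L)}\subset\D$ be the setwise stabiliser of $L$.

We have $\pi_1(S^d\sm L)=G^{*r}$, where $G=\pi_1(S^d\sm M)$ has abelianisation $\Z$. Choose a meridian $m_i$ in the $i$-th factor. For a prime $p$, consider
\[
G^{*r}\to\Z^{*r}\to\Gamma=(\Z/p)^{*r},\qquad m_i\mapsto g_i.
\]
Let $\Omega\to S^d$ be the associated cover branched along $L$. Its necks are the lifts of the spheres $\partial B_i$.

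\begin{lemma}
For large $p$ these data are as in Section \ref{setting}, and $\D_{(L)}$ satisfies the lifting assumption.
\end{lemma}
\begin{proof}
For large $p$ the manifold $M$ is an $\Fp$-homology sphere, so its exterior is an $\Fp$-homology circle. By the Wang sequence, $t-1$ is invertible on the positive degree $\Fp$-homology of the infinite cyclic cover. So is $t^p-1=(t-1)^p$. Hence the $p$-fold cover of the exterior is an $\Fp$-homology circle generated by the lifted meridian. The $p$-fold branched cover is thus an $\Fp$-homology sphere, and so a rational homology sphere. The manifold $\Omega$ is a tree of punctured copies of it and of $S^d$, glued along the necks. Hence $H_q(\Omega)=0$ for $1\leq q\leq d-2$. The dual tree is the Bass--Serre tree, with trivial edge stabilisers.

As $G$ has cyclic abelianisation, its lower central series stops at $[G,G]$. Free groups are residually nilpotent, so the kernel of $G^{*r}\to\Z^{*r}$ is the intersection of the lower central series. The kernel of the map to $\Gamma$ is generated by this subgroup and the $p$-th powers of all meridians. It is therefore preserved by $\D_{(L)}$. So these diffeomorphisms lift to the unbranched cover, and the lifts extend continuously over the branch locus, also in families.
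\end{proof}

Let $\Or$ be the set of non-trivial elements of $\Gamma$ which are not proper powers and lie in the normal closure of every $g_i$. It is invariant under $\D_{(L)}$, which permutes these normal closures. An element of $\Or$ is not conjugate into $\langle g_r\rangle$ or $\langle g_1,\dots,g_{r-1}\rangle$, since each of these subgroups injects into the quotient of $\Gamma$ by some $g_i$. So it is admissible, and its axis contains a neck over $\partial B_r$. Thus every subgroup preserving $\partial B_r$ is reducible.

Consider the left-normed commutator
\[
\bar w=[m_1,m_2,m_2,m_3,m_3,m_3,\dots,m_r],
\]
in which $m_i$ occurs $i$ times. It dies when any $m_i$ is killed. In the Magnus expansion $m_i\mapsto1+X_i$ of $\Z^{*r}$, the leading term of $\bar w-1$ is the corresponding Lie monomial. This has multidegree $(1,2,\dots,r)$ and contains $X_1X_2^2\cdots X_r^r$ with coefficient $1$. So $\bar w$ is non-trivial and is not a proper power in $\Z^{*r}$.

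We take $p$ larger than $r(r+1)/2$, and larger than twice the absolute value of each exponent in a cyclically reduced form of $\bar w$. Distinct syllables then remain distinct and non-trivial in $\Gamma$, so the image $w$ of $\bar w$ lies in $\Or$. Following this cyclically reduced word gives a taut torus $\tau$ representing $\bar w$. Put $x_n=x_n(\tau)$.

\subsection{Failure of stability}
\begin{theorem}\label{thm:ml}
The classes $x_n\in\pi_{d-3}\ML(\ur)$ are Brunnian. There is $n_0$ such that their Hurewicz images for $n\geq n_0$
\begin{enumerate}
\item are linearly independent in the cokernel of $H_{d-3}(\mathcal M_{r-1})\to H_{d-3}(\mathcal M_r)$;
\item form a basis of a free $\Q[\Sigma_r]$-submodule of $H_{d-3}(\ML(\ur))$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion is Lemma \ref{lem:brunnian}.

(1) The principal bundle $\D\to\mathcal M_r$ gives a map $\mathcal M_r\to B\D_{(L)}$. Its pullback to $\mathcal M_{r-1}$ reduces to the group fixing $B_r$ pointwise. So stabilised classes map into $\Red$. The classes $\beta_n$ also lie in $\Red$, and $x_n$ maps to $[\tau,\alpha_n]$ modulo $\Red$. Apply Proposition \ref{prop:key} with $s=1$.

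(2) We now use $\G=\D_L$ and the map $\ML(\ur)\to B\D_L$. We have
\[
\Fp[\Gamma]=\Fp\langle X_1,\dots,X_r\rangle/(X_1^p,\dots,X_r^p),\qquad X_i=g_i-1.
\]
Elements of $\D_L$ preserve the coorientation of $L$, so they send each $g_i$ to a conjugate. They therefore preserve the leading term of $v-1$ for every $v\in\Gamma$. Hence the set $\Or'\subset\Or$ of elements with the same leading term as $w$ is invariant.

For $\sigma\in\Sigma_r$ choose $f_\sigma$ in the identity component of $\D$ which permutes the balls by translations according to $\sigma$, with $f_1$ the identity. Relabelling by $\sigma$ and then applying $f_\sigma$ preserves the base point of $\ML(\ur)$ and corresponds to conjugation by $f_\sigma$ on $\D_L$. So $\sigma x_n=x_n(f_\sigma\tau)$ in homology. The torus $f_\sigma\tau$ is taut with holonomy $\sigma(w)$. For $\sigma\neq1$ the leading terms of $\sigma(w)^{\pm1}$ have multidegree different from $(1,\dots,r)$, so these elements are not in $\Or'$.

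Enlarging $n_0$, Proposition \ref{prop:key} shows that a relation $\sum_{\sigma,\,n\geq n_0}c_{\sigma,n}\sigma x_n=0$ has all $c_{1,n}=0$. Translating the relation by $\Sigma_r$ shows that all its coefficients vanish.
\end{proof}

Dualising (2) gives the first assertion of Theorem \ref{A}, and (1) is the second.

\section{String links}
Strands of codimension two are permuted by braids, so we use only the maps forgetting components. These give the $\mathcal P(\omega)$-module structure of \cite{Bur26}, which suffices to define generation in bounded arity.

\begin{theorem}\label{thm:sl}
For $r\geq2$, the Brunnian classes in $\pi_{d-3}\SL(\ur)$ span an infinite dimensional subspace of $H_{d-3}(\SL(\ur))$. In particular $H^{d-3}(\SL)$ is not generated in bounded arity.
\end{theorem}
\begin{proof}
Let $L\subset D$ be the unlink of $r$ spheres. Choose a disc $D_1\subset\operatorname{int}D$ which meets each component in one disc, such that $L_1=L\cap D_1$ is the trivial string link and $\pi_1(D_1\sm L_1)\to\pi_1(D\sm L)$ is an isomorphism. The component of the inclusion in $\Emb_\partial(L_1,D_1)$ is weakly equivalent to $\SL(\ur)$, compatibly with forgetting components.

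Isotope the torus $\tau$ of Section 5 into $D_1\sm L_1$. The classes $x_n(\tau)$ for $(D_1,L_1)$ are Brunnian by Lemma \ref{lem:brunnian}. Extension by the inclusion of $L\sm L_1$ sends them to the classes $x_n$ of Theorem \ref{thm:ml}, which are independent in homology for large $n$.
\end{proof}

\section{Connected sums}
Let $N$ be a closed connected oriented smooth $d$-manifold. We form $W_r=N^{\#r}$ from $S^d$ by replacing disjoint balls $B_1,\dots,B_r$ with punctured copies of $N$. Stabilisation extends an automorphism of $(W_{r-1},D^d)$ by the identity on the last summand.

\begin{theorem}\label{thm:sums}
Suppose that $G=\pi_1N$ is non-trivial and freely indecomposable, possibly infinite cyclic, and that the universal cover of $N$ has no rational homology in degrees $2,\dots,d-2$. For $r\geq2$, the stabilisation maps to $H_{d-3}(B\Diff(W_r,D^d))$ and to $H_{d-3}(B\Homeo(W_r,D^d))$ have infinite dimensional cokernels.
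\end{theorem}
\begin{proof}
Let $\Omega$ be the universal cover of $W_r$ and $\Gamma=G^{*r}$, with the lifts of the $\partial B_i$ as necks. By Mayer--Vietoris we are in the setting of Section \ref{setting}. Let $\G$ be the group of orientation-preserving homeomorphisms of $W_r$. We find $w\in\Gamma$ such that no automorphism sends $w$ into a conjugate of the last factor or of the product of the first $r-1$ factors.

If $G\not\cong\Z$, take $w=g_1\cdots g_r$ with $g_i\neq1$ in the $i$-th factor. By the Kurosh subgroup theorem, automorphisms permute the conjugacy classes of the factors. So every automorphic image of $w$ has non-trivial image under each of the $r$ retractions onto the factors, which proves the claim.

If $G\cong\Z$, take $w=g_1^2\cdots g_r^2$ for a basis $(g_i)$. Let $I\subset\mathbb F_2[\Gamma]$ be the augmentation ideal and $X_i=g_i-1$. The class of $w-1$ in $I^2/I^3=(I/I^2)^{\otimes2}$ is $\sum X_i\otimes X_i$, a tensor of rank $r$. This rank is invariant under automorphisms, and it would be smaller than $r$ if $w$ lay in a proper free factor.

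In both cases $w$ is not a proper power. So its orbit $\Or$ under $\operatorname{Aut}(\Gamma)$ consists of admissible elements whose axes contain a neck over $\partial B_r$. The images of both stabilisation maps therefore land in $\Red\subset H_{d-3}(B\G)$. Choose a taut torus $\tau$ with holonomy $w$, entering each summand once and missing the fixed disc. The classes $[\tau,\alpha_n]$ come from $B\Diff(W_r,D^d)$, and for large $n$ they are independent modulo $\Red$ by Proposition \ref{prop:key}.
\end{proof}

Finite groups are freely indecomposable, and so are the fundamental groups of closed aspherical $d$-manifolds, which have one end. Theorem \ref{C} follows.

\end{document}
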